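\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rems*}{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\dom}{\operatorname{dom}}
\begin{document}

\begin{center}\bf\large
Topological Orbit Equivalence for Type {\rm III} KMS States\\ on the Cantor Set
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
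\end{center}
\vspace{.15in}

\centerline{\bf Abstract}
We prove a type III version of the Giordano--Putnam--Skau theorem. It applies to Cantor systems with a continuous Radon--Nikodym cocycle which satisfy comparison, are topologically hyperfinite, and have nontrivial isotropy at only countably many points. In type ${\rm III}_\lambda$, $0<\lambda<1$, two systems are orbit equivalent by a measure preserving homeomorphism exactly when their measures take the same values on clopen sets. In type ${\rm III}_1$ any two systems are orbit equivalent by a homeomorphism with continuous derivative. In both cases the homeomorphism can be made to match the cocycles at {\bf every} point exactly when the periodic orbits have the same periods, counted with multiplicity. All values of the invariants occur. The theorem covers the KMS states of the algebras $\mathcal Q^\lambda$ for algebraic $\lambda$, gauge actions on Cuntz--Krieger algebras of primitive matrices, and non-lattice H\"older potentials on mixing shifts of finite type.

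\vspace{.05in}
{\bf Keywords:} KMS state, orbit equivalence, Cantor system, absorption theorem, zeta function.

AMS Classification codes: 37B05, 37A20, 46L55.

\section{Introduction}

Carey, Phillips, Putnam and Rennie \cite{CPPR} built the algebras $\mathcal Q^\lambda$, $0<\lambda<1$, to obtain KMS states beyond those of Cuntz--Krieger algebras. In both families the state comes from a measure on a Cantor set, and the dynamics comes from the Radon--Nikodym cocycle of a groupoid on that set. One would like to know when two such states are really different, and to have a complete list.

Measure theoretically, Krieger's theorem \cite{K} leaves only the number $\lambda$. At the other extreme, isomorphism of the topological groupoids is very rigid: it remembers the $K$-theory computed in \cite{CPPR,Li}, and more \cite{MM,M2}. For invariant measures Giordano, Putnam and Skau \cite{GPS1} found a classification between these extremes. Two uniquely ergodic Cantor minimal systems admit a homeomorphism taking orbits onto orbits if and only if their measures have the same values on clopen sets. We prove the type III counterpart. For the admissible systems of Definition \ref{adm}, Theorem \ref{main} says:

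1) in type ${\rm III}_\lambda$, the group generated by the measures of clopen sets is a complete invariant for measure preserving topological orbit equivalence,

2) in type ${\rm III}_1$ there is just one system, up to topological orbit equivalence with continuous derivative,

3) if the cocycles are to correspond at every point, there is exactly one more invariant, the list of periods of the periodic orbits.

For gauge actions the last invariant is a zeta function, and for H\"older potentials it is the length spectrum. When $\lambda$ is algebraic, $\mathcal Q^\lambda$ gives the model in 1) with the smallest possible group. When $\lambda$ is transcendental the theorem holds and all its invariants are realised, but we have not been able to check that $\mathcal Q^\lambda$ itself satisfies our hyperfiniteness hypothesis.

The closest earlier result is the almost continuous Krieger theorem of Danilenko and del Junco \cite{DdJ}, for types ${\rm III}_\lambda$ with $0<\lambda\leq1$. It gives a homeomorphism between invariant dense $G_\delta$ sets of full measure. Neither the clopen values nor the periodic orbits survive the removal of a meagre null set, and our work is concerned with that set. For invariant measures it is handled by the absorption theorems of \cite{GPS2,M1,MR}, as in the treatment of $\Z^d$-actions in \cite{GMPS}. We follow their plan: split an AF relation along a closed set, extend homeomorphisms of that set, and shift infinitely many copies of what is to be absorbed.

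Those theorems require the exceptional set to be null for the invariant measures of the AF relation. In type III this never happens, since such a measure would be invariant for the whole system. Our remedy is a model which can be cut to an AF relation in uncountably many disjoint places. We embed the model in the given system, and then use one cut to move a second cut off the exceptional set.

Section 2 has the statement and the examples. In Section 3 we construct and embed the model. In Section 4 we prove an absorption theorem which respects cocycles and needs no \'etale condition on the closed set. The classification and its applications are in Section 5.

\section{KMS systems on the Cantor set}

\subsection{The invariants and the classification theorem}
Our Cantor sets carry non-atomic Borel probability measures of full support, so closed null sets are nowhere dense. A homeomorphism $g$ between clopen subsets of such spaces is $C^1$ if there is a continuous real function $\delta g$, its {\bf weight}, with
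$$\mu(gV)=\int_Ve^{\delta g}\,d\mu\quad\text{for all Borel }V\subseteq\dom g.$$

\begin{defn}
A {\bf KMS system} $(X,\mu,G)$ is a countable family $G$ of $C^1$ maps of $(X,\mu)$ which contains the identity and is closed under composition, inverses, restriction to clopen sets, and finite unions with disjoint domains and disjoint ranges. Its orbit relation is denoted by $R$, and its {\bf weighted relation} is
$$\cR=\{(gx,\delta g(x),x)\;|\;g\in G,\ x\in\dom g\}\subseteq X\times\R\times X.$$
\end{defn}

This is a groupoid with product $(x,s,y)(y,t,z)=(x,s+t,z)$. When the groupoid of germs is Hausdorff, $\mu$ induces a ${\rm KMS}_1$ state on its $C^*$-algebra for the flow given by $-\delta$, \cite{R}. There are three invariants.

(a) $\Lambda$ is the closed subgroup of $\R$ generated by the weights. We always assume $\Lambda\neq0$. Thus $\Lambda=\Z\log\lambda$ with $0<\lambda<1$ (the {\bf discrete case}), or $\Lambda=\R$.

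(b) $\Gamma$ is the subgroup of $\R$ generated by the measures of clopen sets.

(c) The {\bf period group} $\{t\,|\,(x,t,x)\in\cR\}$ depends only on the orbit of $x$. If it is nonzero the orbit is {\bf periodic}. For $H\neq0$, $\per(H)$ is the number of orbits with period group $H$.

\begin{defn}\label{adm}
A KMS system is {\bf admissible} if:\\
{\rm (A1)} the boundary of $\Fix(g)$ is countable for each $g\in G$;\\
{\rm (A2)} (comparison) if $U,V$ are clopen, $t\in\Lambda$, $e^t\mu(U)<\mu(V)$ and $\eps>0$, then some $g\in G$ maps $U$ into $V$ with $|\delta g-t|<\eps$;\\
{\rm (A3)} (topological hyperfiniteness) $R$ is an increasing union of equivalence relations $R_n$, each closed in $X\times X$ and with classes of bounded size.
\end{defn}

By (A1) there are only countably many periodic orbits. An {\bf orbit equivalence} is a homeomorphism $h:X_1\to X_2$ taking orbits onto orbits. A {\bf modular equivalence} is a $C^1$ orbit equivalence such that, for all $x,y,t$,
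$$(x,t,y)\in\cR_1\iff(hx,\;t+\delta h(x)-\delta h(y),\;hy)\in\cR_2.$$

\begin{thm}\label{main}
Let $(X_i,\mu_i,G_i)$, $i=1,2$, be admissible KMS systems.\\
{\rm (1)} If there is a $C^1$ orbit equivalence between them, then $\Lambda_1=\Lambda_2$.\\
{\rm (2)} If $\Lambda_1=\Lambda_2=\Z\log\lambda$, there is an orbit equivalence $h$ with $h_*\mu_1=\mu_2$ if and only if $\Gamma_1=\Gamma_2$.\\
{\rm (3)} If $\Lambda_1=\Lambda_2=\R$, then for each $\eps>0$ there is a $C^1$ orbit equivalence $h$ with $\|\delta h\|<\eps$.\\
{\rm (4)} The map $h$ of {\rm (2)} or {\rm (3)} can be chosen to be a modular equivalence if and only if $\per_1=\per_2$. It can then be chosen to induce any given bijection of periodic orbits which preserves period groups.\\
{\rm (5)} Every $\Lambda\neq0$ occurs, together with any countable family of nonzero countable subgroups as period groups and, in the discrete case, any countable $\Z[\lambda,\lambda^{-1}]$-module $\Gamma$ with $1\in\Gamma\subset\R$.
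\end{thm}

\noindent{\bf Notation.} More generally, a weighted relation on a compact space $K$ is any subgroupoid $\cS$ of $K\times\Lambda\times K$ containing the units. For continuous $b:K\to\Lambda$ put
$$\cS^b=\{(x,t+b(x)-b(y),y)\;|\;(x,t,y)\in\cS\}.$$
A homeomorphism $h$ with $h(\cS_1^b)=\cS_2$ is an {\bf isomorphism}, and an {\bf $\eps$-isomorphism} if $\|b\|<\eps$. We write $[K]_S$ for the saturation of $K$ under a relation $S$. A {\bf partial transversal} meets each class at most once. In the discrete case all tolerances are taken so small that approximate equalities in $\Lambda$ are exact. This lets us treat the two cases together.

\subsection{Consequences of comparison}

\begin{lemma}\label{basic}
Let $(X,\mu,G)$ satisfy {\rm (A2)}.\\
{\rm (1)} For each $x$, the set $\{(y,t)\,|\,(y,t,x)\in\cR\}$ is dense in $X\times\Lambda$.\\
{\rm (2)} In the discrete case $\Gamma$ is a $\Z[\lambda,\lambda^{-1}]$-module, and a clopen set $U$ has clopen subsets of every measure in $\Gamma\cap(0,\mu(U))$.\\
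{\rm (3)} A finite measure $\nu$ with $\nu(gV)=\int_Ve^{\delta g}d\nu$ for all $g$ and $V$ is a multiple of $\mu$.\\
{\rm (4)} If $h(\cR^b)$ is the weighted relation of a KMS system, then $h$ is a modular equivalence and $\|\delta h\|\leq2\|b\|$.
\end{lemma}

\begin{proof}
For (1), and the first assertion of (2), apply (A2) to small sets. Let $s=\sum\mu(U_i)-\sum\mu(V_j)$ lie in $(0,\mu(U))$. For large $n$, place disjoint copies of the $U_i$, scaled by $\lambda^n$, in $X$. Remove from their union disjoint copies of the $V_j$, scaled in the same way. The remainder has measure $\lambda^ns$, and we map it into $U$ scaled by $\lambda^{-n}$.

For (3), let $k\in\N$, $t\in\Lambda$ and $ke^t\mu(U)<\mu(V)$. Then $V$ contains $k$ disjoint copies of $U$ with weights arbitrarily near $t$, so $ke^t\nu(U)\leq\nu(V)$. The numbers $ke^t$ are dense in $(0,\infty)$. Hence $\nu(U)/\mu(U)\leq\nu(V)/\mu(V)$ for all nonempty clopen $U,V$.

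For (4), call the second system $(X_2,\mu_2,G_2)$. The domain of $g\in G$ is a countable union of closed sets on each of which $hg=g_2h$ and $\delta g_2\circ h=\delta g+b\circ g-b$ for some $g_2\in G_2$. So (3) applies to $e^{-b}h^*\mu_2$. Thus $h$ is $C^1$ and $\delta h-b$ is a constant. Comparing total masses bounds this constant by $\|b\|$.
\end{proof}

\begin{rems*}
By (3), $\mu$ is ergodic. By (A2), for $t\in\Lambda$ a fixed proportion of each clopen set can be mapped into that set with weight near $t$. So the Krieger type is ${\rm III}_\lambda$ in the discrete case and ${\rm III}_1$ otherwise. We shall not need this.
\end{rems*}

The next two lemmas adapt arguments of Glasner--Weiss \cite{GW} and Akin \cite{A}.

\begin{lemma}\label{glue}
Assume {\rm (A2)}. Let $U\ni u$ and $V\ni v$ be clopen, with $t=\log(\mu(V)/\mu(U))\in\Lambda$. Let $t_0\in\Lambda$ and $|t_0-t|<\eps$. There is a $C^1$ map $r$ of $U$ onto $V$, locally in $G$ off $u$, with $r(u)=v$, $\delta r(u)=t_0$ and $|\delta r-t|<\eps$.
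\end{lemma}

\begin{proof}
Start with $U_0=U$, $V_0=V$. Given $U_n\ni u$ and $V_n\ni v$, choose a very small clopen neighbourhood $U_{n+1}$ of $u$ and define $s$ by
$$e^s\mu(U_n\setminus U_{n+1})=\mu(V_n)-e^{t_0}\mu(U_{n+1}).$$
Then $s$ is as near as we please to $\log(\mu(V_n)/\mu(U_n))$, and $s=t$ in the discrete case. By (A2), map $U_n\setminus U_{n+1}$ into $V_n\setminus\{v\}$ with weight very near $s$. Let $V_{n+1}$ be the rest of $V_n$. The ratio $\mu(V_{n+1})/\mu(U_{n+1})$ is as near as we please to $e^{t_0}$. Exchange the roles of $U$ and $V$ at alternate steps, so that the sets shrink to $u$ and $v$. The maps combine to give $r$, and their weights tend to $t_0$.
\end{proof}

Let $\bar G$ consist of the $C^1$ maps $r$ which are locally in $G$ off a finite set and satisfy $(rx,\delta r(x),x)\in\cR$ for all $x$. By Lemma \ref{basic}(1) we can choose $v$ and $t_0$ in Lemma \ref{glue} so that $r\in\bar G$.

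\begin{lemma}\label{start}
Let two systems satisfy {\rm (A2)} with the same $\Lambda$, and in the discrete case the same $\Gamma$. For each $\eps>0$ there is a $C^1$ homeomorphism $h$ between their spaces with $\delta h$ in $\Lambda$ and $\|\delta h\|<\eps$.
\end{lemma}

\begin{proof}
Construct matched clopen partitions of the two spaces, refining on each side in turn so that the diameters tend to zero. When a set is subdivided, subdivide its partner in the same proportions. In the discrete case this can be done exactly, by Lemma \ref{basic}(2). Otherwise it can be done with any prescribed error, as the measures have no atoms. With summable errors, the logarithms of the ratios of the measures of partners converge uniformly. The limit is the weight of the homeomorphism determined by the partitions.
\end{proof}

\subsection{The systems of the algebras $\mathcal Q^\lambda$}
Let $P\neq\{1\}$ be a countable group of positive reals, and let $\Gamma\subset\R$ be a countable $\Z[P]$-module containing $1$. Let $\R_\Gamma$ be the line with each point of $\Gamma$ split into a left and a right copy, and let $X_\Gamma$ be its clopen interval $[0,1)$. The maps $x\mapsto sx+a$, with $s\in P$ and $a\in\Gamma$, generate a KMS system on $X_\Gamma$ with Lebesgue measure. This is a Stein groupoid \cite{T,M2}. For $P=\lambda^{\Z}$ and $\Gamma=\Gamma_\lambda:=\Z[\lambda,\lambda^{-1}]$ its $C^*$-algebra is $\mathcal Q^\lambda$, with the state of \cite{CPPR} and a rescaled gauge action.

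\begin{prop}\label{stein}
This system satisfies {\rm (A1)} and {\rm (A2)}. It is admissible if $P$ is finitely generated and $\Gamma$ has finite rank. In particular the system of $\mathcal Q^\lambda$ is admissible for algebraic $\lambda$.
\end{prop}

\begin{proof}
A nontrivial affine map has at most two fixed points in $\R_\Gamma$, which gives (A1). For (A2), multiply $U$ by a suitable $s\in P$, cut it into intervals, and translate these into $V$.

For (A3) let $H=\Gamma\rtimes P$, and first let $H$ act {\bf freely} on a compact zero-dimensional metric space $Y$. A proper right invariant metric on $H$ gives a metric $\rho$ on each orbit. The group $H$ has a normal series with torsion-free abelian quotients of finite rank. By \cite[Theorem 1.3]{CJMST} the action therefore has finite dynamic asymptotic dimension $d$. That is, for each $s$ there is a clopen colouring of $Y$ with $d+1$ colours whose monochromatic $s$-connected components, or cells, have bounded diameter.

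We use the marker argument of \cite{GJ,CJMST}. Put $r_1=1$ and $s_k=7(d+3)r_k$. Choose cells of level $k$ at scale $s_k$, of diameter at most $t_k$, and put $r_{k+1}=4(s_k+t_k)$. Pick a point $\hat v$ in each cell $v$ by a clopen rule. We define maps $f_{n,k}:Y\to Y$ by induction on $n$ and downward induction on $k$, with $f_{n,n+1}={\rm id}$. Call $n$ {\em active at} $(x,k)$ if $f_{n,k}$ is not constant on the ball of radius $r_k$ about $x$. For a cell $v$ of level $k$, let $\theta_n(v)$ count the integers in $[k,n]$ active at $(\hat v,k+1)$. Set $f_{n,k}(x)=f_{n,k+1}(\hat v)$, where $v$ is the cell of least colour with $\rho(x,v)\leq3r_k\theta_n(v)$.

We claim that at most $d+1$ integers $n\geq k$ are active at $(x,k)$. Inductively $\theta_n\leq d+2$, so at most one cell of each colour is involved near $x$. If $n$ is active at $(x,k)$, one of these cells satisfies $|\rho(x,v)-3r_k\theta_n(v)|\leq r_k$. Also $n$ is active at $(\hat v,k+1)$, since the chosen points of all these cells are within $r_{k+1}$ of $\hat v$. So $v$ determines $\theta_n(v)$, and then $n$. This proves the claim. The steps of level below $k$ move a point by at most $r_k/2$ in total. Hence $f_n=f_{n,1}$ satisfies $f_n(gx)=f_n(x)$ for all large $n$, for each $x$ and $g$. Moreover $f_n(x)=\gamma_n(x)x$ with $\gamma_n:Y\to H$ locally constant.

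Now return to $\R_\Gamma$. For $g\neq1$, alternating fundamental domains give a locally constant $\chi_g:\R_\Gamma\setminus\Fix(g)\to\{0,1\}$ with $\chi_g(gx)\neq\chi_g(x)$. On the points with trivial stabiliser, $x\mapsto(\chi_g(kx))_{g\neq1,k\in H}$ is equivariant. The closure $Y$ of its image is a free $H$-space. Each $\gamma_n$ depends on finitely many coordinates, so it defines a continuous map $f_n$ on the complement of a finite subset of $\R_\Gamma$.

Take the pairs $(x,y)$ in $X_\Gamma$ with trivial stabilisers and with $f_m(x)=f_m(y)$ for all $m\geq n$. Form the closure of this set, and add the first $n$ of the countably many related pairs with nontrivial stabilisers. The result is a closed graph of bounded degree, and all but finitely many of its edges lie in fibres of $f_n$. So it generates a closed equivalence relation $R_n$ with bounded classes. These increase to $R$.
\end{proof}

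\subsection{Shifts of finite type}
Let $T$ be a mixing one-sided shift of finite type. Let $f>0$ be H\"older continuous, with $-f$ of pressure zero, and let $\mu$ be the probability measure with $\delta T=f$. The branches of $T$ generate a KMS system. If $T$ is the edge shift of a primitive matrix with Perron eigenvalue $\lambda^{-1}>1$, the constant $f=-\log\lambda$ gives the gauge action on the Cuntz--Krieger algebra. Call $f$ {\bf non-lattice} if its sums over periodic orbits generate a dense subgroup of $\R$.

\begin{prop}\label{sft}
If $f$ is constant or non-lattice, this system is admissible.
\end{prop}

\begin{proof}
A nontrivial change of prefix has at most one fixed point. The orbit relation is the restriction to a closed set of that of a full shift on $q$ letters, which is the orbit relation of $\mathcal Q^{1/q}$. This gives (A1) and (A3).

Let $f$ be constant. By Perron--Frobenius, the number of cylinders of length $n$ in $U$ ending at a vertex $j$ is asymptotic to $\kappa_j\mu(U)\lambda^{-n}$, with $\kappa_j>0$. If $\lambda^k\mu(U)<\mu(V)$, we can match them with distinct cylinders of length $n+k$ in $V$ ending at $j$.

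Let $f$ be non-lattice, and put $f_n=\sum_{i<n}f\circ T^i$. Lalley's renewal theorem \cite[Theorem 1]{La} gives a continuous $\kappa>0$ such that, for clopen $U$ and $a\to\infty$,
$$\#\{(n,y)\;|\;y\in U,\ T^ny=x,\ f_n(y)\leq a\}\sim\kappa(x)\mu(U)e^a.$$
Take $\eta\ll\eps<\min f$, and $k$ such that $f_n$ varies by less than $\eta$ on all cylinders of length $n+k$. Choose $x_v\in[v]$ for each word $v$ of length $k$, and put $s(uv)=f_{|u|}(ux_v)$. For large $a$, partition $U$ into the shortest cylinders with $s>a$. Suppose $[uv]\subseteq U$ and $u$ ends in the letter $i$. Then $[uv]$ is in the partition if $0<s(uv)-a\leq f(ix_v)-\eta$, and only if $0<s(uv)-a\leq f(ix_v)+\eta$.

For each $v$, cut $(0,\max_if(ix_v)+\eta]$ into intervals $I$ of length between $\eps/4$ and $\eps/2$. Apply Lalley's theorem at the points $ix_v$. The number of cylinders of the partition with given $v$ and with $s-a\in I$ is $\kappa(v,I)\mu(U)e^a(1+O(\eta/\eps))$, where $\kappa(v,I)>0$ is independent of $U$. Do the same in $V$ with $a-t$ in place of $a$. If $e^t\mu(U)<\mu(V)$ and $\eta$ is small, $V$ has more cylinders of each kind. Changing prefixes maps $U$ into $V$ with weight within $\eps$ of $t$.
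\end{proof}

\section{A model system and its copies in other systems}

A {\bf castle} on a Cantor set is an equivalence relation $F$ of the following form. There is a finite clopen partition into {\bf floors} $P_{ij}$, with homeomorphisms $e_{ij}:P_{i0}\to P_{ij}$, $e_{i0}={\rm id}$, and the classes are the sets $\{e_{ij}x\}_j$. We call this a {\bf tower partition}, and the $e_{ik}e_{ij}^{-1}$ {\bf tower maps}. The castle is {\bf in} $G$, or $\bar G$, if the tower maps are. An increasing union of castles is an {\bf AF relation}.

A continuous map with graph in $F$ is locally a tower map. So a castle contained in $F$ is clopen in $F\subseteq X\times X$. Conversely a clopen subset of $F$ generates a castle.

\subsection{The model}
Fix $\Lambda$, and in the discrete case a module $\Gamma$ as in Theorem \ref{main}(5). We take $\Omega=X_0\times Z$ with a product measure $\mu$, and the surjective local homeomorphism
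$$\sigma(x,z)=(Tx,\tau^{j(x)}z).$$
Here $\tau$ is a minimal uniquely ergodic homeomorphism of a Cantor set $Z$, and $Z$ carries the invariant measure.

If $\Lambda=\Z\log\lambda$, let $X_0=X_\Gamma$ and $Tx=\lambda^{-1}x\bmod1$. Let $j=1$ on $[0,\lambda)$ and $j=2$ elsewhere. For irrational $\lambda$ let $\tau$ be rotation by $\lambda$ of the circle split along $\Z+\Z\lambda$. For $\lambda=p/q$ in lowest terms let $\tau$ be the $q$-adic odometer. The clopen sets of $Z$ have measures in $\Z[\lambda]$, so those of $\Omega$ generate $\Gamma$.

If $\Lambda=\R$, let $T$ be the shift on $X_0=\{0,1\}^{\N}$ with the Bernoulli measure $(1/3,2/3)$. Let $j=1$, and let $\tau$ add $1$ on the $2$-adic integers $Z$.

Let $G_\sigma$ be the system generated by the branches of $\sigma$, with orbit relation $B$ and weighted relation $\cB$. As $\sigma$ has no periodic points, two elements of $G_\sigma$ which agree at a point agree near it. So (A1) holds, and $\cB=\{(x,w(x,y),y)\}$ for a cocycle $w:B\to\Lambda$. The elements of $G_\sigma$ have locally constant weights.

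\begin{lemma}\label{modelcomp}
The model satisfies {\rm (A2)}.
\end{lemma}

\begin{proof}
Consider the discrete case. We first show that $\mu$ is the only probability measure $m$ invariant for the AF relation $\bigcup_n\{(x,y)\,|\,\sigma^nx=\sigma^ny\}$. Let $Lf(x)=\lambda\sum_{Ty=x}f(y)$. For step functions $f$, $L^nf$ converges uniformly to $\int f$ times the Parry density, which is bounded away from zero \cite{W,HK}. So the averages of $f$ over the fibres of $T^n$ converge uniformly to $\int f$. Hence $m$ projects to Lebesgue measure, and we write $m=\int m_x\,dx$.

Call a cylinder of length $n$ full if $T^n$ maps it onto $X_\Gamma$. A cylinder which is not the rightmost in its parent is full. So all but countably many points lie in infinitely many full cylinders. For large $k$ the words $u=10^{k-1}$ and $v=0^k$ are full, and the sums of $j$ along them are $k+1$ and $k$. For a full word $c$ invariance therefore gives $m_{cvy}=\tau_*m_{cuy}$ for almost all $y$. Thus for $f\in C(Z)$ the mean of $m_x(f)$ over $[cv]$ equals the mean of $m_x(f\circ\tau)$ over $[cu]$. Both intervals fill the proportion $\lambda^k$ of $[c]$. By Lebesgue differentiation, $m_x(f)=m_x(f\circ\tau)$ almost everywhere. So $m=\mu$.

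Suppose $\mu(U)<\mu(V)$. For large $n$ each fibre of $\sigma^n$ has fewer points in $U$ than in $V$. Otherwise a limit of uniform measures on fibres would contradict uniqueness. This gives (A2) for $t=0$. For general $t$, cut $U$ into pieces, apply to each a branch of a power of $\sigma$ of weight $t$, and move the images into $V$ one at a time with weight $0$.

Now let $\Lambda=\R$. Write $U$ and $V$ as disjoint unions of boxes $[u]\times(a+2^kZ)$, with a common $k$ and with $a+|u|\in2^kZ$. Then $\sigma^{|u|}$ maps such a box onto $X_0\times2^kZ$ with constant weight. The system of the Bernoulli shift $T^{2^k}$ lifts to this set, and satisfies (A2) by Proposition \ref{sft}. Using it box by box, we carry $U$ and $V$ onto sets $U'\times2^kZ$ and $V'\times2^kZ$, with weights near one very negative constant. Then we apply it to $U'$ and $V'$.
\end{proof}

For $z\in Z$ put
$$C_z=X_0\times\{z,\tau z\},\qquad E_z=X_0\times\{\tau^nz\;|\;n\in\Z\}.$$
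We call $E_z$ a {\bf cut}. It is a $B$-invariant null $F_\sigma$, and there are uncountably many disjoint cuts. Let $N$ be a clopen set containing some $C_z$. Every forward $\sigma$-orbit enters $N$ in bounded time. So the pairs $(x,\sigma x)$ with $x\notin N$ generate a castle $F(N)$.

Fix $z$, and clopen sets $N_k$ decreasing to $C_z$. Put
$$A_k=F(N_k),\qquad A=\bigcup_kA_k,\qquad B_k=\bigcap_{l\gg k}F(N_k\setminus N_l).$$
The last formula makes sense because $N_k\setminus N_l$ contains some $C_{z'}$ for large $l$. The AF relation $A$ equals $B$ off $E_z$. The closed relation $B_k$ contains $A_k$ and the pairs $(x,\sigma x)$ with $x\in C_z$. So the $B_k$ increase to $B$, and the model is admissible.

A {\bf marking} $\Pi$ assigns a countable subgroup $\Pi(x)\subseteq\Lambda$ to each $B$-orbit, and is zero on all but countably many orbits. Define
$$\cB(\Pi)=\{(x,w(x,y)+t,y)\;|\;(x,y)\in B,\ t\in\Pi(x)\}.$$

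\begin{lemma}\label{range}
$\cB(\Pi)$ is the weighted relation of an admissible system on $(\Omega,\mu)$.
\end{lemma}

\begin{proof}
Choose a point $p$ in each marked orbit. For $t\in\Pi(p)$, Lemma \ref{glue} gives a $C^1$ map between neighbourhoods of $p$ which fixes $p$, has weight $t$ there, and is locally in $G_\sigma$ elsewhere. Adjoin these maps to $G_\sigma$. The orbit relation is unchanged. Each new element is locally in $G_\sigma$ off a finite set, so (A1) persists.
\end{proof}

\subsection{Embedding the model}
The approximations in this subsection are in the spirit of \cite{CFW,SWW}.

\begin{lemma}\label{copy}
Let $(X,\mu,G)$ and $(Y,\nu,H)$ satisfy {\rm (A2)} with the same $\Lambda$, and let $h:X\to Y$ be a $C^1$ homeomorphism with weight in $\Lambda$. Let $F\subseteq F'$ be castles in $\bar G$, with $hF$ in $\bar H$. There is a $C^1$ homeomorphism $\gamma$ of $X$ with weight in $\Lambda$ such that $\gamma F=F$ and $h\gamma F'$ is in $\bar H$. It can be taken arbitrarily near the identity, with $\|\delta\gamma\|$ arbitrarily small.
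\end{lemma}

\begin{proof}
Let $D$ be the union of the bottom floors of $F$. Partition $F'|D$ into towers $(P_{ij},e_{ij})$ with very small floors. On these $\delta h$ and $\delta e_{ij}$ are nearly constant. By Lemma \ref{glue}, choose $r_{ij}\in\bar H$ mapping $hP_{i0}$ onto $hP_{ij}$ with nearly constant weight, and with $r_{i0}={\rm id}$. Put $\gamma=h^{-1}r_{ij}he_{ij}^{-1}$ on $P_{ij}$. This maps $P_{ij}$ onto itself, so its nearly constant weight is near $0$. Extend $\gamma$ to $X$ so that it commutes with the tower maps of $F$. Then $h\gamma F'$ is generated by $hF$ and the $r_{ij}$.
\end{proof}

\begin{lemma}\label{approx}
Let $(X,\mu,G)$ be admissible, $F$ a castle in $\bar G$, $g\in G$ and $\eps>0$. Some castle $F'\supseteq F$ in $\bar G$ contains the graph of $g$ off a clopen set of measure less than $\eps$.
\end{lemma}

\begin{proof}
Let $\pi:X\to D$ collapse $F$ onto its bottom floors. Then $g$ induces finitely many maps $g_i\in\bar G$ of $D$. It suffices to find a castle on $D$, in $G$, containing most of the graph of each $g_i$, and to pull it back by $\pi$.

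Remove from $D$ the orbits which meet the boundary of a fixed point set of $G$, or contain a point where some $g_i$ is not locally in $G$. By (A1) this removes a countable set. Choose $n$ so that $(x,g_ix)\in R_n$ off a set of small measure. On what remains of $D$, the relation $R_n$ splits into countably many Borel towers whose maps are restrictions of elements of $G$. Losing little measure, keep finitely many towers and shrink their bases to compact sets. Then enlarge the bases to clopen sets, keeping the floors disjoint and inside $D$. This defines a castle. If $x$ is in a compact floor and $(x,g_ix)\in R_n$, then $g_i$ agrees with a tower map at $x$, and hence near $x$.
\end{proof}

\begin{prop}\label{realise}
Let $(X,\mu,G)$ be admissible, and take the model with the same $\Lambda$ and, in the discrete case, the same $\Gamma$. For each $\eps>0$, $\cR$ is $\eps$-isomorphic to a weighted relation on $\Omega$ which contains $\cB$ and equals $\cB$ off an invariant null $F_\sigma$.
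\end{prop}

\begin{proof}
List $G$ as $(g_n)$, with each element repeated infinitely often. We construct $C^1$ homeomorphisms $h_n:\Omega\to X$ and castles $F_n$ in $G_\sigma$ such that $h_nF_n$ is in $\bar G$. For $n\geq1$ we will have $F_n\supseteq B_{k_n}$, with $k_n$ increasing. Start with the trivial castle and with $h_0$ from Lemma \ref{start}.

Given $h_n$ and $F_n$, Lemma \ref{approx} gives a castle $F'\supseteq h_nF_n$ containing most of the graph of $g_n$. Apply Lemma \ref{copy} to $h_n^{-1}$. We get $h'=h_n\gamma$, with $\gamma F_n=F_n$, such that $h'^{-1}F'$ is in $\bar G_\sigma$. A map in $\bar G_\sigma$ has its graph locally in some $A_k$ at almost every point. So there are $k=k_{n+1}$ and a clopen $W_n\subseteq\dom g_n$, with $\mu(\dom g_n\setminus W_n)<2^{-n}$, such that
$$J_n:=h'^{-1}({\rm graph}\,g_n|W_n)\subseteq A_k\cap h'^{-1}F'.$$
Put $F_{n+1}=F(N_k\setminus N_l)$ for some large $l$. Let $F^-$ be the castle generated by $J_n$ and $F_n\cap F_{n+1}$. Then $h'F^-\subseteq F'$ is in $\bar G$. Lemma \ref{copy}, for $F^-\subseteq F_{n+1}$, gives $h_{n+1}=h'\gamma'$ with $\gamma'F^-=F^-$.

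A homeomorphism which preserves a castle and is near enough to the identity preserves any given clopen subset of that castle. So we can arrange that $\gamma$ and $\gamma'$ preserve all the $J_m$ already defined. We can also arrange, for all $m\leq n$, that $\gamma$ preserves $F_m\cap\dots\cap F_n$ and $\gamma'$ preserves $F_m\cap\dots\cap F_{n+1}$. By induction,
\begin{equation}\label{keep}
h_n(F_m\cap\dots\cap F_n)\subseteq h_mF_m\qquad(m\leq n).
\end{equation}
With summably small changes, $h_n$, $h_n^{-1}$ and $\delta h_n$ converge uniformly. The limit $h$ is a $C^1$ homeomorphism with $\|\delta h\|<\eps$.

A pair $(x,y)\in B$ lies in $F_n$ for all $n\geq m$, for some $m$. By \eqref{keep}, the triple
$$(h_nx,\;w(x,y)+\delta h_n(x)-\delta h_n(y),\;h_ny)$$
then lies in the weighted graph of a tower map of $h_mF_m$. These graphs form a compact subset of $\cR$. Taking limits gives $h(\cB^{\delta h})\subseteq\cR$. Conversely $hJ_n$ is the graph of $g_n|W_n$. So for $g\in G$, the map $h^{-1}gh$ is locally in $G_\sigma$ off a closed null set. The saturation of these sets is the required $F_\sigma$.
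\end{proof}

\section{Absorption in the presence of a cocycle}

\subsection{Extending homeomorphisms of closed null sets}
The first lemma is a version of Matui's splitting theorem \cite{M1}.

\begin{lemma}\label{split}
Let $K\subseteq\Omega$ be a closed null set disjoint from the cut $E_z$, and let $A$ be the corresponding AF relation. There is an AF relation $A'\subseteq A$, made of castles in $G_\sigma$, such that:\\
{\rm (1)} $A'=A$ off $[K]_A$, and each $A'$-class in $[K]_A$ meets $K$ exactly once;\\
{\rm (2)} for $x\in K$, the set $\{(y,w(y,x))\,|\,(y,x)\in A'\}$ is dense in $\Omega\times\Lambda$.
\end{lemma}

\begin{proof}
List a basis of nonempty open sets $V_m\times I_m$ of $\Omega\times\Lambda$. We choose castles $D_0\subseteq D_1\subseteq\cdots$ with union $A$, clopen sets $O_m$ decreasing to $K$, and continuous maps $\ell_m$ with graph in $D_m$. They will satisfy:

\noindent$(*_m)$\quad if $c$ is a $D_k$-class with $k\leq m$, then $\ell_m(c)\subseteq c\cap O_m$ when $c$ meets $O_m$, and $\ell_m$ is constant on $c$ otherwise.

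Start with $D_0$ trivial, $O_0=\Omega$ and $\ell_0={\rm id}$. At stage $m$ choose a nonempty clopen partial $D_m$-transversal $V\subseteq V_m$ with $[V]_{D_m}$ disjoint from $K$. By (A2), some $v\in G_\sigma$ maps a small neighbourhood $O=O_{m+1}$ of $K$ into $V$ with weight in $I_m$. Since $K$ misses the cut, we can shrink $O$ so that the graph of $v$ lies in some $A_k$. Take this $A_k$, with $k$ large, as $D_{m+1}$. We also make $O$ disjoint from $[V]_{D_m}$.

For $x\notin O$, the {\em block} of $x$ is the largest class $[x]_{D_k}$, $k\leq m+1$, which misses $O$. The blocks form a castle on $\Omega\setminus O$. Define a continuous map $\rho$ which is the identity on $O$ and is constant on blocks. If $k\leq m$ the block goes to a point of $O\cap[x]_{D_{k+1}}$. If $k=m+1$ it goes to one of its own points. For $x\in O$ the sets $[vx]_{D_m}$ are distinct blocks, and we send $[vx]_{D_m}$ to $x$.

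The map $\rho$ satisfies $(*_{m+1})$. So does $\ell_{m+1}=\rho\ell_m$. Indeed, for a $D_k$-class $c$ with $k\leq m+1$, either $\ell_m(c)\subseteq c$, or $c$ misses $O_m$ and $\ell_m$ is constant on $c$.

The fibres of the $\ell_m$ form increasing castles. Let $A'$ be their union. Each $\ell_m$ fixes $K$ pointwise, so $K$ is a partial $A'$-transversal. For a $D_k$-class $c$ and large $m$ we have $c\cap O_m=c\cap K$, and $(*_m)$ gives (1). For $x\in K$ we have $\ell_{m+1}(vx)=x$, which gives (2).
\end{proof}

Without the cocycle and the set $E$, the next result is a form of \cite[Lemma 4.15]{GPS2}; see also \cite{MR}.

\begin{prop}\label{extend}
Let $A=\bigcup A_n$ be any AF relation on $\Omega$, and let $w:A\to\Lambda$ be a cocycle which is continuous on each $A_n$. Let $K$ be a closed nowhere dense partial transversal such that $\{(y,w(y,z))\,|\,(y,z)\in A\}$ is dense in $\Omega\times\Lambda$ for every $z\in K$. Let $E$ be a meagre $F_\sigma$ disjoint from $[K]_A$, and let $\eps>0$.

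Every homeomorphism $\phi$ of $K$ extends to a homeomorphism $h$ of $\Omega$ with $hA=A$ and
$$w(hx,hy)=w(x,y)+b(x)-b(y),$$
where $b:\Omega\to\Lambda$ is continuous, $b|K=0$ and $\|b\|<\eps$. Moreover $(hx,x)\in A$ and $w(hx,x)=b(x)$ for all $x\in E$.
\end{prop}

\begin{proof}
An $A$-map is a homeomorphism $f$ between clopen sets with graph in some $A_n$. In this proof its weight means $w(fx,x)$. Write $E$ as an increasing union of closed sets $E_m$. Fix a decreasing sequence $\eps_m>0$ with very small sum. The constants in $O(\eps_m)$ will be absolute.

We construct $A$-maps $h_m$ of $\Omega$ onto itself, with weights $b_m$, and castles $F_m$ increasing to $A$, with tower partitions $\cP_m$. With $\psi_m=h_m^{-1}\phi$ we require:

(i) $h_mF_m=F_m$, and the weight of each tower map of $\cP_m$ varies by less than $\eps_m$;

(ii) for $z\in K$, the points $z$ and $\psi_mz$ are in the same floor of $\cP_m$, and $|b_m|<\eps_m$ at both.

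\noindent Start with $h_0={\rm id}$, $F_0$ trivial and $\cP_0=\{\Omega\}$. Suppose stage $m$ is done and write $\psi=\psi_m$. Call a map {\em compatible} if it takes $F_m$-classes onto $F_m$-classes and keeps each point in its floor of $\cP_m$.

{\em Step 1: making the classes over $K$ alike.} Choose $n>m$ so that $A_n$ contains $F_m$ and the graph of $h_m$. Cover $K$ by small disjoint clopen sets $O_1,\dots,O_r$. For $x,x'\in O_i$ there is then a compatible bijection $\beta:[x]_{A_n}\to[x']_{A_n}$ with $|w(\beta y,x')-w(y,x)|<\eps_m$.

For $i\neq j$ choose an $A$-map $v_{ij}$ from a neighbourhood of $K\cap O_i$ into $O_j$, with weight less than $\eps_m$ in modulus. By density this can be done near each point. The local choices combine to a map which is injective near $K$, because $K$ is a partial transversal. Making the choices in turn, we ensure that the $A_n$-saturations of $K$ and of the sets $v_{ij}(K\cap O_i)$ are pairwise disjoint. After shrinking the domains, $A_n$ and the $v_{ij}$ generate a castle $F=F_{m+1}$.

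For $z\in K$, the class $[z]_F$ is the disjoint union of the $A_n$-classes of points $z_j\in O_j$, $1\leq j\leq r$, with $|w(z_j,z)|<\eps_m$. So there is a compatible bijection $\beta:[z]_F\to[\phi z]_F$ with $w(\beta y,\phi z)-w(y,z)=O(\eps_m)$. The points $\beta z$ and $\psi z$ of $[\phi z]_F$ are in the same floor of $\cP_m$, and $w(\beta z,\psi z)=O(\eps_m)$, by (ii). Exchange their $F_m$-classes floor by floor. By (i) the estimate survives, and now $\beta z=\psi z$. Each such choice extends to nearby $z$ by means of tower maps. A clopen partition of $K$ therefore gives a compatible homeomorphism $\beta$ of $\hat K=[K]_F$ which extends $\psi$, preserves $F$, and changes $w|F$ by $O(\eps_m)$.

{\em Step 2: approximating $\beta$ and $\beta^{-1}$.} Choose a tower partition $\cP$ of $F$ refining $\cP_m$, such that each $F_k$, $k\leq m$, is a union of graphs of its tower maps. Make its floors and their $h_m$-images of diameter less than $2^{-m}$. Make $b_m$, and the weights of its tower maps, vary by less than $\eps_{m+1}/2$ on floors.

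We find compatible $A$-maps $f_+,f_-$ on an $F$-invariant neighbourhood $O$ of $\hat K$, taking $F$-classes onto $F$-classes and with weights $O(\eps_m)$, such that:

(a) $f_\pm y$ and $\beta^{\pm1}y$ are in the same floor of $\cP$, for $y\in\hat K$;

(b) for $z\in K$, both $w(z,f_+z)$ and $w(f_-\psi z,\psi z)$ are within $\eps_{m+1}/2$ of $b_m(\psi z)$;

(c) the sets $O$, $f_+O$, $f_-O$ and $E_m$ are pairwise disjoint.

\noindent For $z\in K$, density gives an $A$-map $u$ with $uz$ very near $\beta z$ and $w(z,uz)$ very near $b_m(\psi z)$. We can make $[uz]_F$ avoid $\hat K\cup E_m$. Write $\beta(ez)=e'(\beta z)$, where $e$ runs through the tower maps defined at $z$ and $e'$ is the corresponding tower map at $\beta z$. Put $f_+(ex)=e'(ux)$ for $x$ near $z$. Combine these definitions over a clopen partition of $K$. Distinct points of $K$ lie in distinct $A$-classes, so $f_+$ is injective on $\hat K$, and hence near it. Construct $f_-$ in the same way from $\beta^{-1}$ and the partial transversal $\psi K$, avoiding $f_+\hat K$ as well. Then take $O$ small.

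{\em Step 3: the next stage.} Let $\gamma$ be $f_+$ on $O$, $f_-f_+^{-1}$ on $f_+O$, $f_-^{-1}$ on $f_-O$, and the identity elsewhere. It is compatible, preserves $F$, fixes $E_m$, and has weight $O(\eps_m)$. Put $h_{m+1}=h_m\gamma$. This preserves $F$, and $\psi_{m+1}=f_-\psi$. Also
$$b_{m+1}(z)=b_m(f_+z)-w(z,f_+z),\qquad b_{m+1}(\psi_{m+1}z)=b_m(\psi z)-w(f_-\psi z,\psi z).$$
Both are less than $\eps_{m+1}$ in modulus, by (a) and (b).

Let $\cP_{m+1}$ be the coarsest tower partition of $F$ refining $\cP$ and $\gamma^{-1}\cP$. Two points are in the same floor of it when some bijection of their $F$-classes takes one to the other and preserves the floors of both partitions. By (a), $f_-\beta$ is such a bijection for $z$ and $\psi_{m+1}z$. So (i) and (ii) hold. The floors of $\cP_{m+1}$ and their $h_{m+1}$-images have diameter less than $2^{-m}$.

{\em Step 4: the limit.} For $l\geq m$, the map $h_m^{-1}h_l$ preserves $F_m$ and each floor of $\cP_m$. So $h_l$ and $h_l^{-1}$ converge uniformly to a homeomorphism $h$ and its inverse. We have $hF_m=F_m$ for all $m$, and $h|K=\phi$ by (ii). The functions $b_m\circ h_m^{-1}$ change by $O(\eps_m)$ at stage $m$. Hence $b_m$ converges uniformly to a function $b$ with $\|b\|<\eps$ and $b|K=0$. The identity $w(h_lx,h_ly)=w(x,y)+b_l(x)-b_l(y)$ passes to the limit on each $F_m$. Finally $h_lx=h_mx$ for $x\in E_m$ and $l\geq m$.
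\end{proof}

We return to the cocycle of the model.

\begin{thm}\label{absorb}
Let $K\subseteq\Omega$ be a closed null set disjoint from some cut $E$. Let $\cR_1,\cR_2$ be weighted relations containing $\cB$, such that all arrows of $\cR_i\setminus\cB$ have both ends in $[K]_B$. Suppose that
$$\phi\big((\cR_1|K)^a\big)=(\cR_2|K)^a$$
for a homeomorphism $\phi$ of $K$ and a continuous $a:K\to\Lambda$. Then for each $\eps>0$, $\phi$ extends to a $(2\|a\|+\eps)$-isomorphism from $\cR_1$ to $\cR_2$.
\end{thm}

\begin{proof}
Extend $a$ to $\Omega$ by a retraction onto $K$. Take $A'$ from Lemma \ref{split}, and apply Proposition \ref{extend} to $A'$ with the cocycle $w(x,y)+a(x)-a(y)$. We claim that $h(\cR_1^{a+b})=\cR_2^a$.

An arrow of $\cR_i^a$ over $[K]_B$ is a product of an arrow of $A'$, an arrow over $K$, and another arrow of $A'$. Since $b|K=0$, the claim holds there. On $E$ both weighted relations equal $\cB^a$. There $h$ maps each $A'$-class onto itself, and $(hx,b(x),x)\in\cB^a$, so the claim holds on $E$. On the rest of $\Omega$ both are given by $A'$. Thus $h(\cR_1^{a+b-a\circ h})=\cR_2$.
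\end{proof}

\subsection{The model contains every filtered relation}

\begin{defn}
A weighted relation on a compact zero-dimensional metric space is {\bf filtered} if it has the form $\{(x,c(x,y),y)\,|\,(x,y)\in\bigcup S_n\}$, where the equivalence relations $S_n$ increase, each is a finite union of graphs of continuous maps with closed domains, and the cocycle $c$ is continuous on each $S_n$.
\end{defn}

This property passes to closed subsets and is preserved by isomorphisms.

\begin{lemma}\label{section}
The weighted relation $\cR$ of an admissible system contains a filtered weighted relation with the same orbits.
\end{lemma}

\begin{proof}
List $G$ as $(g_i)$. Let $\cH_n$ be generated by the units and the arrows $(g_ix,\delta g_i(x),x)$ with $i\leq n$ and $(g_ix,x)\in R_n$. Its orbits have at most $M_n$ points, say. So its orbit relation is a finite union of graphs of words in the $g_i^{\pm1}$, restricted to closed sets. Its period groups are generated by loops of length at most $2M_n$. By (A1) they vanish off a closed countable $\cH_n$-invariant set $P_n$.

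Write $X\setminus P_n$ as an increasing union of compact $\cH_n$-invariant sets $X_{n,m}$. Let $\cS_m$ be the union of the units and the $\cH_n|X_{n,m}$, $n\leq m$. This is a groupoid, since two composable arrows lie in the piece with the larger index. The $\cS_m$ increase to a filtered weighted relation, which equals $\cR$ outside countably many orbits. In each of those orbits, join its classes by a tree of arrows of $\cR$. Enumerate all these arrows, and adjoin the first $m$ to $\cS_m$. This adds only finitely many arrows to $\cS_m$, and creates no periods.
\end{proof}

\begin{prop}\label{embed}
Let $\cS$ be filtered on $K$, let $M\subseteq\Omega$ be a meagre $F_\sigma$, and let $\eps>0$. There is an embedding $\iota:K\to\Omega\setminus M$ with null image such that $\iota\cS=(\cB|\iota K)^a$, where $a:\iota K\to\Lambda$ is continuous and $\|a\|<\eps$.
\end{prop}

\begin{proof}
Take $S_0$ trivial. Let $Y_n=K/S_n$, with the maps $\pi_n:Y_n\to Y_{n+1}$.

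{\em Step 1: coding the fibres of $\pi_n$.} Let $S_n$ be the union of the graphs of $f_1,\dots,f_r$. For $\eta>0$, consider the points which, for each $i$, are either in $\Fix(f_i)$ or at distance at least $\eta$ from it. They form a closed set whose small subsets are partial $S_n$-transversals. Thus $K$ is a countable union of closed partial $S_n$-transversals. By the countable sum theorem, $Y_n$ is zero-dimensional. Also $Y_n$ is a countable union of closed sets on which $\pi_n$ is injective.

Refine these sets to a partition into closed sets with diameters tending to zero. Collapsing each to a point gives a countable compact Hausdorff space. Such a space has a point-finite family of clopen sets separating its points. This follows by induction on the Cantor--Bendixson rank, since the space is a finite disjoint union of one-point compactifications of disjoint unions of spaces of smaller rank. We obtain a continuous $\chi_n:Y_n\to\{0,1\}^{\N}$, with finitely supported values, such that $(\chi_n,\pi_n)$ is injective.

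{\em Step 2: the cocycle.} There is a continuous $b_n:K\to\Lambda$ with $c(x,y)=b_n(x)-b_n(y)$ on $S_n$. To see this, take a class $\{x_1,\dots,x_r\}$ and the function equal to $c(x_i,x_1)$ near $x_i$. On a small invariant clopen neighbourhood it solves the equation with any prescribed error. A clopen partition of $Y_n$ gives a global approximate solution, bounded by $\|c|S_n\|$. Repeat with the error, and sum. Take $b_0=0$. Then $a_n=b_{n+1}-b_n$ is a function on $Y_n$, and $c(x,y)=\sum_n(a_n(x)-a_n(y))$.

{\em Step 3: embedding in a product.} Choose a finite clopen partition $\mathcal U_m$ of $Y_m$ on whose sets $a_m$ varies by less than $2^{-m-2}\eps$. By compactness we can also require the following for all $n\leq m$: two points with the same $\chi_n,\dots,\chi_{m-1}$ and the same set of $\mathcal U_m$ are within $2^{-m}$ in $Y_n$.

Code $x\in K$ by all the bits of all $\chi_m(x)$, and by its set in each $\mathcal U_m$. The codes of related points differ in finitely many places. Conversely, if two codes agree for all $m\geq n$, the points agree in $Y_n$. So $K$ embeds in a product $\prod_i\Sigma_i$ of finite sets, and its relation is induced by eventual equality. Give bits the weight $0$, and give a set of $\mathcal U_m$ as weight one of the values of $a_m$ on it. Call these weights $\omega_i:\Sigma_i\to\Lambda$. Then $c$ differs from $\sum_i(\omega_i(x_i)-\omega_i(y_i))$ by the coboundary of a continuous function of norm less than $\eps/2$.

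{\em Step 4: embedding the product.} This is the Glimm--Effros construction. Enlarge $M$ so that it is $B$-invariant and contains a cut, with AF relation $A$. Write $M$ as an increasing union of closed sets $M_i$. Put $U_0=\Omega$. Given a nonempty clopen $U_i$, take $p\notin M$. Lemma \ref{basic}(1) gives a neighbourhood $U_{i+1}$ of $p$ and maps $g_{i,s}:U_{i+1}\to U_i$, $s\in\Sigma_i$, with disjoint ranges and with constant weights within $2^{-i-2}\eps$ of $\omega_i(s)$. We may take their graphs in some $A_{k_{i+1}}$, with $k_i$ increasing.

Shrink $U_{i+1}$ to a partial $A_{k_{i+1}}$-transversal whose $A_{k_{i+1}}$-saturation misses $M_i$ and has measure less than $2^{-i}$. Also make the sets $g_{0,x_0}\cdots g_{i,x_i}U_{i+1}$ of diameter less than $2^{-i}$. Their intersection is a point $\iota(x)$, and the image of $\iota$ is null and misses $M$. The point of $U_n$ which is $A_{k_n}$-related to $\iota(x)$ determines, and is determined by, $(x_i)_{i\geq n}$. So $\iota$ carries eventual equality onto the restriction of $B$. It changes the cocycle by the coboundary of $\sum_i(\delta g_{i,x_i}-\omega_i(x_i))$, which is continuous and of norm less than $\eps/2$.
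\end{proof}

\section{The classification and its applications}

\subsection{Proof of the classification theorem}
A nonempty $B$-invariant null $F_\sigma$ set $M$ equals $[K]_B$ for some closed $K$. Indeed, write $M$ as a union of closed sets $M_i$ and fix $p\in M$. By (A2), move $M_i$ to within $1/i$ of $p$. Let $K$ consist of $p$ and these images.

\begin{prop}\label{normal}
For each $\eps>0$, the weighted relation $\cR$ of an admissible system is $\eps$-isomorphic to $\cB(\Pi)$ for some marking $\Pi$ of the corresponding model.
\end{prop}

\begin{proof}
We compose three isomorphisms, each with arbitrarily small $\|b\|$. By Proposition \ref{realise} we may suppose that $\cR\supseteq\cB$, and that $\cR=\cB$ off an $\cR$-invariant null $F_\sigma$ set $M$. We may assume $M\neq\emptyset$.

{\em Moving a cut off $M$.} Take disjoint cuts $E$ and $E'$, and write $E'=[C]_B$ with $C$ closed. Since $C$ misses $E$, $\cB|C$ is a restriction of an AF relation, and so is filtered. Proposition \ref{embed} gives a copy $\iota C$ disjoint from $M\cup E\cup E'$, and a function $a$ on it. Put $a=0$ on $C$. Apply Theorem \ref{absorb}, with the cut $E$ and $\cR_1=\cR_2=\cB$, to the homeomorphism exchanging $C$ and $\iota C$. We obtain an automorphism $h$ of $\cB$ such that $hE'=[\iota C]_B$ is disjoint from $M$. By Lemma \ref{basic}(4), $h$ preserves null sets. Pulling $\cR$ back by this automorphism, we may therefore suppose that $M\cap E'=\emptyset$.

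{\em Absorbing $M$.} Write $M=[K]_B$ with $K$ closed. By Lemma \ref{section}, $\cR|K$ contains a filtered $\cS$ with the same orbits. We recover $\cR|K$ from $\cS$ by adding the period groups of countably many orbits.

Let $(L,\cL)$ be the one-point compactification of the disjoint union of countably infinitely many copies of each of $(K,\cS)$ and $(K,\cB|K)$. The point at infinity is an orbit by itself. This is filtered: at stage $n$ use the $n$-th relations on the first $n$ copies. By Proposition \ref{embed} we can regard $L$ as a null subset of $\Omega\setminus(M\cup E')$, with $\cL=(\cB|L)^a$ and $\|a\|$ small. Put $\tilde K=K\cup L$, and $a=0$ on $K$. Then
$$(\cR|\tilde K)^a=\cR|K\sqcup\cL,\qquad(\cB|\tilde K)^a=\cB|K\sqcup\cL.$$
Shifting the copies gives a homeomorphism $\phi$ of $\tilde K$ which carries $\cS\sqcup\cL$ exactly onto $\cB|K\sqcup\cL$. Transport the period groups by $\phi$ to define a marking $\Pi$. Then $\phi$ carries $(\cR|\tilde K)^a$ onto $(\cB(\Pi)|\tilde K)^a$. Theorem \ref{absorb}, with the cut $E'$, completes the proof.
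\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $h$ be a $C^1$ orbit equivalence and $g\in G_1$. By Baire's theorem, $hgh^{-1}$ is locally in $G_2$ on a dense open subset of its domain. So $\delta g+\delta h\circ g-\delta h$ takes values in $\Lambda_2$. Given $t\in\Lambda_1$ and $x$, Lemma \ref{basic}(1) gives $g$ with $gx$ near $x$ and $\delta g(x)$ near $t$. Hence $t\in\Lambda_2$, and (1) follows by symmetry.

The conditions in (2) and (4) are clearly necessary, and (5) follows from Lemma \ref{range}.

For sufficiency in (2) and (3), the two systems have the same model. Proposition \ref{normal} gives isomorphisms $h_i:\cR_i\to\cB(\Pi_i)$. By Lemmas \ref{basic}(4) and \ref{range} they are $C^1$ with arbitrarily small weight, and with weight zero in the discrete case. Both $\cB(\Pi_i)$ have orbit relation $B$. So $h_2^{-1}h_1$ is the required map.

For (4), we are given a bijection from the orbits marked by $\Pi_1$ to those marked by $\Pi_2$, preserving the groups. Extend it to a permutation of a countably infinite set of $B$-orbits. Choose one point in each of these orbits, so that the chosen points converge to a point $p$ in a further orbit. Together with $p$ they form a countable closed set $K$, which misses some cut. The relation $\cB|K$ is trivial, and the permutation defines a homeomorphism of $K$ fixing $p$. Theorem \ref{absorb} extends this to an $\eps$-automorphism $k$ of $\cB$, for any $\eps>0$. Then $k$ is also an $\eps$-isomorphism from $\cB(\Pi_1)$ to $\cB(\Pi_2)$. By Lemma \ref{basic}(4), $h_2^{-1}kh_1$ is the required modular equivalence.
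\end{proof}

\subsection{The invariants in the examples}
In the discrete case put $p_n=\sum_{k|n}k\per(k\Z\log\lambda)$. When these numbers are finite, they and the zeta function $\zeta(t)=\exp\sum_np_nt^n/n$ carry the same information as $\per$.

\begin{cor}
Let $\lambda\in(0,1)$ be algebraic. An admissible system with $\Lambda=\Z\log\lambda$ has $\Gamma\supseteq\Gamma_\lambda$. Equality holds if and only if there is a measure preserving orbit equivalence onto the system of $\mathcal Q^\lambda$. This can be chosen modular if and only if, in addition,
$$p_n=|\Gamma_\lambda/(1-\lambda^n)\Gamma_\lambda|+1\quad\text{for all }n\geq1.$$
\end{cor}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{stein} we need only compute $p_n$ for $\mathcal Q^\lambda$. It counts the $\Gamma_\lambda$-orbits in $\R_{\Gamma_\lambda}$ fixed by multiplication by $\lambda^n$. These are the elements of $(1-\lambda^n)^{-1}\Gamma_\lambda/\Gamma_\lambda$, with the zero element split in two.
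\end{proof}

\begin{cor}
Let $M_1,M_2$ be primitive matrices with Perron eigenvalues $\lambda_i^{-1}>1$. Let $\Gamma_i$ be the $\Z[\lambda_i,\lambda_i^{-1}]$-span of the entries of the right Perron vector of sum $1$. The systems of the two gauge actions admit a measure preserving orbit equivalence if and only if $\lambda_1=\lambda_2$ and $\Gamma_1=\Gamma_2$. This can be chosen modular if and only if also $\det(1-tM_1)=\det(1-tM_2)$.
\end{cor}

\begin{proof}
A cylinder of length $n$ has measure $\lambda^n$ times an entry of the Perron vector. The periodic orbits of the system correspond to those of the shift, so $p_n=\operatorname{tr}(M^n)$. Now use Proposition \ref{sft} and Theorem \ref{main}.
\end{proof}

\begin{cor}
Any two systems given by non-lattice H\"older potentials, as in Proposition \ref{sft}, are $C^1$ orbit equivalent. They are modularly equivalent if and only if the sums of the potentials over the prime periodic orbits agree, counted with multiplicity.
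\end{cor}

\begin{proof}
Here $\Lambda=\R$, and each period group is generated by one of these sums.
\end{proof}

\noindent{\bf Examples.} (1) For $\lambda=p/q$ in lowest terms, $\mathcal Q^\lambda$ has $p_n=q^n-p^n+1$, so
$$\zeta(t)=\frac{1-pt}{(1-qt)(1-t)}.$$

(2) For $\lambda=(\sqrt5-1)/2$, the algebra $\mathcal Q^\lambda$ has $K_1=\Z/2\Z$ and is not a Cuntz--Krieger algebra \cite{CPPR}. Nevertheless a homeomorphism carries its orbits and its measure onto those of the golden mean shift, whose Perron vector is $(\lambda,\lambda^2)$. There is no modular equivalence, as $p_1$ is $2$ for $\mathcal Q^\lambda$ and $1$ for the shift.

(3) The matrices $\left(\begin{smallmatrix}3&2\\2&3\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}4&1\\3&2\end{smallmatrix}\right)$ both have eigenvalues $5,1$ and Perron vector $(1/2,1/2)$. So their systems admit a measure preserving modular equivalence. Their Cuntz--Krieger algebras are not isomorphic, the $K_0$-groups being $\Z\oplus\Z/2\Z$ and $\Z$.

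\begin{rems*}
Condition (A3) is invariant under orbit equivalence and holds for the models, so it is necessary for Proposition \ref{normal}. For transcendental $\lambda$ it is the only condition left unverified for $\mathcal Q^\lambda$. The acting group is then $\Z\wr\Z$, which has infinite asymptotic dimension, and the proof of Proposition \ref{stein} does not apply.
\end{rems*}

\end{document}
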